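# A pigeonhole proof of the functional central limit theorems for U-statistics of β-mixing data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo (2026) proved a central limit theorem, an invariance principle in $C[0,1]$ and a Hölderian invariance principle for U-statistics of arbitrary order $m$, assuming $\sum k\beta(k)<\infty$. We derive all three from one short estimate. Colour time periodically with $m+1$ colours. Every $m$-tuple misses a colour, and deleting that colour leaves almost independent blocks. The proof uses no truncation and no covariance expansion. It needs only $\beta(k)=O(k^{-b})$ for some $b>1$ and, in $C[0,1]$, only bounded second moments of the kernel.

## 1. Results

### Setting

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary sequence in an arbitrary measurable space $S$, with marginal law $\mu$ and the usual mixing coefficients $\alpha(k)$ and $\beta(k)$. Let $m\ge2$, let $h:S^m\to\mathbb R$ be symmetric and measurable, and put
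$$U_k=\sum_{1\le i_1<\dots<i_m\le k}h(X_{i_1},\dots,X_{i_m}).$$

Let $X_1^*,X_2^*,\dots$ be i.i.d. with law $\mu$ and independent of $(X_i)$. A *hybrid* of length $c$ is a vector
$$Y=(X_{i_1},\dots,X_{i_k},X^*_1,\dots,X^*_{c-k}),\qquad 0\le k\le c,\quad i_1<\dots<i_k .$$
The cases $k=0$ and $k=1$ have the same law. Write $M_r=\sup_Y\|h(Y)\|_r$, where $Y$ ranges over the hybrids of length $m$. For $0\le j\le m$ let
$$h_j(x_1,\dots,x_j)=\int h(x_1,\dots,x_j,y)\,\mu^{m-j}(dy),$$
with value $0$ where the integral does not converge absolutely.

A *polygon* is a continuous function on $[0,1]$ that is affine between consecutive nodes $k/n$. Define random polygons by
$$Z_n(k/n)=\sqrt n\binom nm^{-1}(U_k-\mathbb EU_k),\qquad L_n(k/n)=\frac1{\sqrt n}\sum_{i=1}^k\big(h_1(X_i)-h_0\big).$$
With $B$ a standard Brownian motion, the limit process is
$$Z(t)=m\sigma t^{m-1}B_t,\qquad \sigma^2=\sum_{i\in\mathbb Z}\operatorname{Cov}\big(h_1(X_0),h_1(X_i)\big).$$

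For $0\le\gamma\le1$ put $|x|_\gamma=\sup_{s<t}|x(t)-x(s)|/(t-s)^\gamma$. Let $\mathcal C_\gamma$ be the closure, in this norm, of the Lipschitz functions vanishing at $0$. It consists of the functions vanishing at $0$ in $C[0,1]$ if $\gamma=0$, and in the separable Hölder space $\mathcal H^o_\gamma$ if $0<\gamma<1$. Convergence in law in $\mathcal C_\gamma$ therefore gives convergence in $C[0,1]$, respectively in the Hölder space $\mathcal H_\gamma$.

Finally, let
$$Q(u)=\inf\{t>0:\mathbb P(|h_1(X_0)|>t)\le u\},\qquad \alpha^{-1}(u)=\inf\{k\ge1:\alpha(k)\le u\},$$
and $\alpha_1(k)=\alpha(\sigma(X_i,i\le0),\sigma(X_k))$. The conditions on the linear part $L_n$ are
$$\sum_{k\ge1}\int_0^{\alpha_1(k)}Q^2(u)\,du<\infty, \tag{A}$$
$$\lim_{s\to\infty}s^{p-1}\int_0^1Q(u)\,\mathbf 1\{\alpha^{-1}(u)Q(u)>s\}\,du=0. \tag{B}$$

### Previous results

For i.i.d. data, the central limit theorem is due to Hoeffding [13] and its functional form to Miller and Sen [14]. Results for β-mixing data go back to Yoshihara [17] and Denker and Keller [7]; see also Arcones [1]. Arcones and Yu [2] proved a central limit theorem, uniform over bounded VC classes of kernels, when $\beta(k)=O(k^{-b})$ with $b>1$.

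For $m=2$, Giraudo [10] proved a functional theorem for Hilbert-valued kernels under $k^2\beta(k)\to0$. Apart from its condition on the linear part, it needs only first moments, so it is not contained in what follows. For general $m$, the best functional results I know are these.

**Theorem G** (Giraudo [11], Theorems 2.1, 3.1 and 4.1). *Assume $\sum k\beta(k)<\infty$, and let $Y$ range over the hybrids of length $m$.*

- *(a) If (A) holds and the variables $h(Y)^2$ are uniformly integrable, then $Z_n(1)\Rightarrow Z(1)$.*
- *(b) If (A) holds and $\sup_Y\mathbb E[h(Y)^2\log^a(1+|h(Y)|)]<\infty$ for some $a>1/2$, then $Z_n\Rightarrow Z$ in $C[0,1]$.*
- *(c) Let $0<\gamma<1/2$ and $1/p=1/2-\gamma$. If (B) holds and $t^p\sup_Y\mathbb P(|h(Y)|>t)\to0$, then $Z_n\Rightarrow Z$ in $\mathcal H_\gamma$.*

### What is new

**Theorem 1.** *Let $b>1$, $r\ge2$ and $0\le\gamma<1/2$ satisfy*
$$\gamma+\frac1r<\frac b{b+1}.$$
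*Assume $\beta(k)=O(k^{-b})$ and $M_r<\infty$. If $L_n\Rightarrow\sigma B$ in $\mathcal C_\gamma$, then $Z_n\Rightarrow Z$ in $\mathcal C_\gamma$.*

**Corollary 2.** *Assume $\beta(k)=O(k^{-b})$ for some $b>1$.*

- *(i) If (A) holds and $M_2<\infty$, then $Z_n\Rightarrow Z$ in $C[0,1]$.*
- *(ii) Let $0<\gamma<1/2$ and $1/p=1/2-\gamma$. If (B) holds and $M_r<\infty$ for all $r<p$, then $Z_n\Rightarrow Z$ in $\mathcal H_\gamma$.*

Corollary 2 contains all of Theorem G. Since $\beta$ is non-increasing, $\sum k\beta(k)<\infty$ gives $\beta(k)=O(k^{-2})$. The moment hypotheses of (a) and (b) each give $M_2<\infty$, and that of (c) gives $M_r<\infty$ for all $r<p$.

The main contribution is the proof. The argument in [11] expands second moments as sums over $2m$ indices and sorts them by gaps and repetitions. It then uses truncation and re-projection of the kernel, Berbee's coupling, Serfling's maximal inequality and a Hölder tightness criterion, with a different truncation level for each theorem. Proposition 4 below replaces all of this. As in [11], the invariance principles for the ordinary partial sums $L_n$ are quoted from the literature. No limit theorem or inequality for U-statistics is quoted.

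The ingredients have precedents. Comparison with independent blocks is classical [2, 8], and setting aside near-diagonal tuples goes back to Sen [16]. Spending a power of $n$ to improve an increment exponent appears, for $m=2$, in [4]. The colouring resembles the shifting technique of approximation algorithms [12].

## 2. Standard tools

Until Section 4.2 we work under the hypotheses of Theorem 1. Constants $C$ do not depend on $n$ or on time indices. Tuples $\mathbf i=(i_1,\dots,i_c)$ are strictly increasing, and $x_{\mathbf i}=(x_{i_1},\dots,x_{i_c})$.

### 2.1 Hoeffding's decomposition

Define the symmetric kernels
$$g_c(x_1,\dots,x_c)=\sum_{J\subset\{1,\dots,c\}}(-1)^{c-|J|}h_{|J|}(x_J).$$
Möbius inversion gives
$$h(x)=\sum_{J\subset\{1,\dots,m\}}g_{|J|}(x_J). \tag{1}$$

Let $Y$ be a hybrid of length $c$. Each $h_{|J|}(Y_J)$ is a conditional expectation of $h$ evaluated at $Y_J$ completed by further starred variables, so its $L^r$ norm is at most $M_r$. If $Y_c$ is starred, integrating it out makes the terms $J$ and $J\cup\{c\}$ cancel, by Fubini's theorem. Hence
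$$\|g_c(Y)\|_r\le2^cM_r,\qquad \mathbb E[g_c(Y)\mid Y_1,\dots,Y_{c-1}]=0\ \text{ if $Y_c$ is starred}. \tag{2}$$
In particular $g_c\in L^r(\mu^c)$, and by symmetry $g_c$ is *canonical*: its $\mu$-integral in any one variable vanishes $\mu^{c-1}$-almost everywhere.

### 2.2 Kolmogorov's criterion

Let $0\le\lambda\le1$. If a polygon with values in a normed space satisfies $\|y(t)-y(s)\|\le K(t-s)^\lambda$ for nodes $s<t$, then it satisfies this bound with $3K$ for all $s<t$. Indeed, within one cell we use $n(t-s)\le(n(t-s))^\lambda$, and in general we cut $[s,t]$ at its first and last nodes.

Consequently, for a random polygon $y$ and $\gamma+1/r<\lambda\le1$,
$$\|y(t)-y(s)\|_r\le K(t-s)^\lambda\ \text{ for all nodes } s<t\quad\Longrightarrow\quad\mathbb E|y|_\gamma\le CK. \tag{3}$$
To see this, let $\Delta_j$ be the largest absolute increment of $y$ over a dyadic interval of length $2^{-j}$. Any interval splits into dyadic intervals, at most two of each length, so $|y|_\gamma\le2\sum_{j\ge0}2^{j\gamma}\Delta_j$. Also $\|\Delta_j\|_r\le 2^{j/r}\cdot3K2^{-j\lambda}$, and the resulting geometric series converges.

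### 2.3 Independent blocks

Write $d_{TV}(P,P')=\sup_E|P(E)-P'(E)|$. The β-coefficient of two random elements is the distance $d_{TV}$ between their joint law and the product of their laws. This agrees with the definition by finite partitions on any measurable space, because finite unions of rectangles form a generating algebra.

Let $I_1<\dots<I_N$ be finite intervals of integers, called *blocks*, at mutual distance at least $q$. Let $(\xi_i)$, indexed by their union, be such that the vectors $\xi_{I_v}$ are independent and each has the law of $X_{I_v}$. Detaching the last block and repeating gives, by the triangle inequality,
$$d_{TV}\big(\mathcal L(X_{I_1},\dots,X_{I_N}),\ \mathcal L(\xi_{I_1},\dots,\xi_{I_N})\big)\le(N-1)\beta(q). \tag{4}$$

For martingale differences $d_v$ and $r\ge2$, the inequalities of Burkholder [5] and Minkowski give
$$\Big\|\sum_v d_v\Big\|_r^2\le K_r\sum_v\|d_v\|_r^2, \tag{5}$$
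where $K_r$ depends only on $r$. For $r=2$, which suffices in $C[0,1]$, this is orthogonality.

**Lemma 3.** *Suppose every block has at most $\ell$ elements. Let $g\in L^r(\mu^c)$ be canonical, and let $A$ be a set of $c$-tuples, each having its coordinates in $c$ different blocks. Then*
$$\Big\|\sum_{\mathbf i\in A}g(\xi_{\mathbf i})\Big\|_r^2\le(K_r\ell)^c\,|A|\,\|g\|^2_{L^r(\mu^c)}.$$

*Proof.* We show by induction on $s$ that the bound holds with $(K_r\ell)^s$ whenever all tuples in $A$ share their last $c-s$ coordinates. The case $s=0$ holds because $\xi_{\mathbf i}$ has law $\mu^c$, and $s=c$ is the lemma.

Let $s\ge1$, and let $D_j$ be the sum of the terms with $i_s=j$. Let $\mathcal G_v$ be generated by the $c-s$ shared variables and by $\xi_{I_1},\dots,\xi_{I_v}$. In a term with $i_s\in I_v$, the argument $\xi_{i_s}$ is independent of $\mathcal G_{v-1}$, and all other arguments are $\mathcal G_{v-1}$-measurable. Since $g$ is canonical, the sums $d_v=\sum_{j\in I_v}D_j$ are martingale differences. By (5) and Cauchy–Schwarz,
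$$\Big\|\sum_jD_j\Big\|_r^2\le K_r\sum_v\Big(\sum_{j\in I_v}\|D_j\|_r\Big)^2\le K_r\ell\sum_j\|D_j\|_r^2 .$$
Apply the induction hypothesis to each $D_j$. ∎

## 3. The degenerate terms

For a set $A$ of $c$-tuples in $\{1,\dots,n\}$, let $V_A$ be the polygon with
$$V_A(k/n)=n^{1/2-c}\sum_{\mathbf i\in A,\ i_c\le k}g_c(X_{\mathbf i}).$$
Write $V_{n,c}$ when $A$ consists of all $c$-tuples. Thus $V_{n,1}=L_n$.

**Proposition 4.** *For $2\le c\le m$, we have $|V_{n,c}|_\gamma\to0$ in probability and $|\mathbb EV_{n,c}|_\gamma\to0$.*

*Proof.* Choose $\lambda$ and $\kappa$ with
$$\max\Big(\frac12,\ \gamma+\frac1r\Big)<\lambda<\kappa<\frac b{b+1},$$
and put $q=\lceil n^{1-\kappa}\rceil\le n$. Since $\lambda<\kappa$ and $(1-\kappa)(b+1)>1$,
$$qn^{\lambda-1}\to0,\qquad \frac nq\,\beta(q)\to0. \tag{6}$$

Suppose that a random polygon $y$ satisfies
$$\|y(l/n)-y(k/n)\|_r\le C\,\frac qn\sqrt{l-k}\qquad(0\le k<l\le n). \tag{7}$$
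As $\sqrt{l-k}\le(l-k)^\lambda$, (3) then gives $\mathbb E|y|_\gamma\le Cqn^{\lambda-1}\to0$. We split $V_{n,c}$ into $m+2$ pieces and reduce each to (7).

**The splitting.** Give the integer $i$ the colour $\lfloor i/q\rfloor \bmod (m+1)$. Let $A_*$ be the set of $c$-tuples having some gap $i_{s+1}-i_s<mq$. Every other tuple, having at most $m$ coordinates, misses one of the $m+1$ colours. Put it in $A_\rho$, where $\rho$ is the least colour it misses. Then
$$V_{n,c}=V_{A_*}+V_{A_0}+\dots+V_{A_m}.$$

**Tuples with a short gap.** At most $(c-1)\,mq\,(l-k)\,n^{c-2}$ tuples of $A_*$ have $k<i_c\le l$. By (2) and the triangle inequality,
$$\|V_{A_*}(l/n)-V_{A_*}(k/n)\|_r\le Cq(l-k)n^{-3/2}\le C\,\frac qn\sqrt{l-k}.$$
This is (7), so $\mathbb E|V_{A_*}|_\gamma\to0$.

**Tuples missing the colour $\rho$.** Delete the integers of colour $\rho$ from $\{1,\dots,n\}$. What remains consists of $N\le1+n/q$ blocks of at most $mq$ elements, separated by runs of $q$ deleted integers. Each tuple in $A_\rho$ has its coordinates in $c$ different blocks.

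Let $\widetilde V$ be $V_{A_\rho}$ computed from the independent blocks $\xi$ of Section 2.3. At most $(l-k)n^{c-1}$ tuples have $k<i_c\le l$, so Lemma 3 gives
$$\|\widetilde V(l/n)-\widetilde V(k/n)\|_r\le Cn^{1/2-c}\big(q^c(l-k)n^{c-1}\big)^{1/2}=C\Big(\frac qn\Big)^{c/2}\sqrt{l-k}.$$
Since $c\ge2$, this implies (7). By (4), Markov's inequality and (6), for every $\varepsilon>0$,
$$\mathbb P(|V_{A_\rho}|_\gamma>\varepsilon)\le\frac nq\,\beta(q)+\frac1\varepsilon\,\mathbb E|\widetilde V|_\gamma\to0 .$$
This proves the first assertion.

**The mean.** Let $P$ and $P'$ be the laws of $X_{\mathbf i}$ and $(X_{i_1},\dots,X_{i_{c-1}},X_1^*)$. Then $d_{TV}(P,P')\le\beta(i_c-i_{c-1})$, and $\int g_c\,dP'=0$ by (2). Cauchy–Schwarz for the measure $|P-P'|$, together with (2), gives
$$|\mathbb Eg_c(X_{\mathbf i})|\le\Big(\int g_c^2\,d(P+P')\Big)^{1/2}\big(2d_{TV}(P,P')\big)^{1/2}\le C\sqrt{\beta(i_c-i_{c-1})}.$$
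Summing over the tuples with a given last index shows that every slope of the polygon $\mathbb EV_{n,c}$ has absolute value at most
$$Cn^{-1/2}\sum_{j=1}^n\sqrt{\beta(j)}.$$
This tends to $0$ because $j\beta(j)\to0$. Finally, $|x|_\gamma\le|x|_1$. ∎

## 4. Proofs of the main results

### 4.1 Proof of Theorem 1

Each $c$-tuple in $\{1,\dots,k\}$ lies in $\binom{k-c}{m-c}$ of the $m$-tuples. Summing (1) and centring therefore gives
$$Z_n=T_{n,1}L_n+\sum_{c=2}^mT_{n,c}(V_{n,c}-\mathbb EV_{n,c}), \tag{8}$$
where $T_{n,c}x$ is the polygon with node values $w_{n,c}(k)\,x(k/n)$ and
$$w_{n,c}(k)=n^c\binom nm^{-1}\binom{(k-c)_+}{m-c}.$$

We have $0\le w_{n,c}\le C$ and, by Pascal's rule, $|w_{n,c}(k+1)-w_{n,c}(k)|\le C/n$. Hence, for nodes $s<t$,
$$|T_{n,c}x(t)-T_{n,c}x(s)|\le C|x(t)-x(s)|+C(t-s)|x(s)|.$$
By the first paragraph of Section 2.2, $|T_{n,c}x|_\delta\le C|x|_\delta$ whenever $x(0)=0$ and $0\le\delta\le1$. By Proposition 4, the sum over $c\ge2$ in (8) tends to $0$ in probability in $\mathcal C_\gamma$.

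For the first term, let $(Tx)(t)=mt^{m-1}x(t)$, a bounded operator on $\mathcal C_\gamma$. Uniformly in $k\le n$, we have $w_{n,1}(k)=m(k/n)^{m-1}+O(1/n)$. So for Lipschitz $x\in\mathcal C_\gamma$, the functions $e_n=T_{n,1}x-Tx$ tend to $0$ uniformly and have bounded Lipschitz constants. Thus
$$|e_n|_\gamma\le|e_n|_0^{1-\gamma}|e_n|_1^\gamma\to0.$$
By density and the uniform bound on $T_{n,1}$, we get $T_{n,1}x_n\to Tx$ whenever $x_n\to x$ in $\mathcal C_\gamma$. The extended continuous mapping theorem [3, Theorem 5.5] gives $T_{n,1}L_n\Rightarrow T(\sigma B)=Z$. Slutsky's lemma completes the proof. ∎

### 4.2 Proof of Corollary 2

We quote two invariance principles for ordinary partial sums. Let $f(X_0)$ be centred and square integrable, and suppose $\alpha(k)\to0$, so that the sequence is ergodic. Define $Q_f$, $L_n^f$ and $\sigma_f$ as in Section 1, with $f$ in place of $h_1$.

- If $Q_f$ satisfies (A), then $L_n^f\Rightarrow\sigma_fB$ in $C[0,1]$. This is Dedecker and Rio [6, Theorem 1]. Their hypothesis is that $\sum_{k\ge1} f(X_0)\,\mathbb E[f(X_k)\mid X_i,i\le0]$ converges in $L^1$. By Rio's covariance inequality [15], the $k$-th term has $L^1$ norm at most $4\int_0^{\alpha_1(k)}Q_f^2$.
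- If $p>2$ and $Q_f$ satisfies (B), then $L_n^f\Rightarrow\sigma_fB$ in $\mathcal H^o_{1/2-1/p}$. This is Giraudo [9, Corollary 2.2]. Integrating over $s$ the integral in (B) gives $\int_0^1\alpha^{-1}Q_f^2<\infty$, so (A) holds and the limiting variance is again $\sigma_f^2$.

Take $f=h_1-h_0$. Conditions (A) and (B) pass from $Q$ to $Q_f$. This is trivial if $h_1=0$ almost everywhere. Otherwise $Q_f\le Q+|h_0|\le CQ$ near $0$. Both conditions are invariant under constant multiples and, since $\alpha(k)\to0$, depend only on the quantile function near $0$.

Thus $L_n\Rightarrow\sigma B$ in the required space. For (i), apply Theorem 1 with $\gamma=0$ and $r=2$. For (ii), apply it with $r\in(2,p)$ close enough to $p$. Both choices are allowed because $1/2<b/(b+1)$. ∎
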